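# Relative Chow-Künneth decompositions for morphisms with fibers of dimension at most three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a self-dual relative Chow-Künneth decomposition, in the strong sense, for every projective morphism from a smooth variety in characteristic zero whose fibers have dimension at most three and whose generic fiber is not of general type. The base and the degenerations are arbitrary. This extends the existence theorem of Nagel and Saito for conic bundles over surfaces. The method also works in any relative dimension when the Chow groups of the fibers come from products of curves, for instance for all quadric bundles.

## Introduction

Let $f:X\to S$ be a surjective projective morphism of irreducible quasi-projective varieties over a subfield $k$ of $\mathbf C$, with $X$ smooth of dimension $n$. Over $\mathbf C$ the decomposition theorem [3] gives

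$$\mathbf Rf_*\mathbf Q_X[n]\simeq\bigoplus_{i,Z}\mathrm{IC}_Z(E^i_Z)[-i].\tag{0.1}$$

Here $Z$ runs over the closed irreducible subvarieties of $S$, and $E^i_Z$ is a local system on a dense open subset of $Z(\mathbf C)$.

By a *relative Chow-Künneth decomposition* we mean one in the strong sense of [31]. This is a finite family of mutually orthogonal idempotents
$$\pi_{i,Z}\in \mathrm{CH}_n(X\times_SX)_{\mathbf Q}$$
whose sum is the diagonal, such that $\pi_{i,Z}$ acts on the perverse cohomology of (0.1) as the projection to $\mathrm{IC}_Z(E^i_Z)$. It is *self-dual* if ${}^t\pi_{i,Z}=\pi_{-i,Z}$. The motivic decomposition conjecture of Corti and Hanamura [10] predicts that a decomposition always exists.

Nagel and Saito [31] constructed one for conic bundles over surfaces, and identified the middle factor with a Prym motive. Müller-Stach and Saito [29] then treated all nonconstant morphisms of complex threefolds. Results in higher dimension cover

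- semismall maps [11];
- certain modular families [16], [38];
- quadric bundles which are sufficiently general or have normal crossing discriminant [7], [9];
- abelian fibrations with a duality or a toroidal structure [2], [28].

The following needs no such structure. We say that the generic fiber is *not of general type* if its geometric components $Y$ satisfy $\kappa(Y)<\dim Y$. In particular $\dim Y>0$.

**Theorem 1.** *Assume that all fibers of $f$ have dimension at most $3$, and that the generic fiber is not of general type. Then $f$ has a self-dual relative Chow-Künneth decomposition.*

The dimension of $X$ is arbitrary, $S$ may be singular, and $f$ need not be flat. Neither hypothesis can be relaxed to cover all generic fibers, or fibers of dimension 4, without proving the Künneth standard conjecture for all threefolds, see (2.12). Unlike [31], we work only in characteristic zero, and we do not claim that the decomposition is canonical.

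We extend the projectors from the generic point of $S$ one stratum at a time. The essential step is the following statement about fourfolds.

**Theorem 2.** *Assume that $n=4$, $\dim S>0$, and that the generic fiber is not of general type. For each closed point $s\in S$ there is a symmetric idempotent in $\mathrm{CH}_4(X\times_SX)_{\mathbf Q}$, supported on $X_s\times X_s$, which acts as the identity on all the $E^i_{\{s\}}$.*

The Hodge structure $E^0_{\{s\}}$ can contain the transcendental cohomology of an arbitrary surface. No nilpotence theorem is known for the motive of such a surface, so a cohomological projector cannot simply be lifted.

Instead we choose generators whose intersection matrix can be inverted at the level of Chow groups, up to errors that generate finite-dimensional algebras. For elliptic, abelian and K3 fibrations the generators come from the period map. For families of Calabi-Yau threefolds we follow the non-uniruled double surfaces through a semistable minimal model program.

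The use of the intersection forms of the fibers is due to de Cataldo and Migliorini [11], [12]. The idea of gluing finiteness properties along strata is due to Wildeshaus [38]. Our version of the gluing also gives a result in every relative dimension.

**Theorem 3.** *Assume that for every $t\in S(\mathbf C)$ the group $\mathrm{CH}_*(X_t)_{\mathbf Q}$ is spanned by the images of finitely many correspondences from products of smooth projective curves. Then $f$ has a self-dual relative Chow-Künneth decomposition.*

This applies whenever the fibers have finite-dimensional rational Chow groups. In particular it applies to every quadric bundle with smooth total space, without the conditions on the discriminant in [9].

**Corollary 1.** *Let $X$ be a smooth projective fourfold, and assume $0<\dim S<4$. Suppose that $-K_X$ is nef, or that $f$ is an Iitaka fibration, or that its general fibers are uniruled. Then $f$ has a self-dual relative Chow-Künneth decomposition, and there is a decomposition of absolute Chow motives*
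$$h(X)=\bigoplus_{i,Z}M_{i,Z},\qquad H^j(M_{i,Z})\cong \mathbf H^{j-4-i}(Z(\mathbf C),\mathrm{IC}_Z(E^i_Z)).$$

Section 1 contains the gluing formalism and the facts we need on degenerations. The theorems are proved in Section 2.

## 1. Preliminaries

**1.1. Relative motives.** Chow groups have rational coefficients from now on. Let $\mathcal M(S)$ be the pseudo-abelian category of relative Chow motives [10]. For smooth irreducible $X,X'$ projective over $S$,
$$\mathrm{Hom}(h(X/S)(a),h(X'/S)(b))=\mathrm{CH}_{\dim X'+a-b}(X\times_SX').$$
Composition is compatible with restriction to open subsets, with projective direct images on the base, and with the action on $\mathbf Rf_*\mathbf Q$.

In (2.5) we also use a smooth algebraic space proper over the base. This does not enlarge the category, since by Chow's lemma and resolution its motive is a direct factor of the motive of a variety.

We may descend $f$ and the supports in (0.1) to a finitely generated field. So we assume $k$ finitely generated, and embed each residue field of $S$ in $\mathbf C$ over $k$. We write $H$ for Betti cohomology.

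An endomorphism of $h(X/S)$ is *degenerate* if it factors through a sum of twisted motives $h(X'/S)(a)$ with $\dim X'<\dim X$. A cycle supported on $D\times_SX$ with $D\subsetneq X$ closed is degenerate, because it lifts to $\widetilde D\times_SX$ for a resolution $\widetilde D$ of $D$. Taking closures of cycles, we deduce:

(1.1.1) *An endomorphism is degenerate if its restriction to the generic fiber is degenerate.*

**1.2. A locally finite ideal.** Let $K\subset\mathbf C$ be a field. A motive over $K$ is *of abelian type* if it is a direct factor of a sum of twisted motives of products of smooth projective curves, not necessarily geometrically connected.

Let $\mathcal A$ be the ideal of morphisms which factor through such motives. Let $\mathcal N$ be the ideal of morphisms having a vanishing tensor power. Put $\mathcal L=\mathcal A+\mathcal N$. We write $\equiv$ for congruence modulo $\mathcal L$, and $\sim$ for homological equivalence.

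A $\mathbf Q$-algebra, possibly without unit, is *locally finite* if its finitely generated subalgebras are finite-dimensional. This property is stable under extensions ([17], 6.4). We have:

(1.2.1) *The algebra $\mathcal L(A,A)$ is locally finite for every motive $A$.*

Indeed, if $Q$ is of abelian type, then $\mathrm{End}(Q)$ is finite-dimensional modulo a nilpotent ideal [1], [24], and hence is locally finite. Finitely many elements of $\mathcal A(A,A)$ can be written $xq_jy$ with fixed $y:A\to Q$, $x:Q\to A$. They generate a subspace of $xRy$, where $R$ is generated by $yx$ and the $q_j$. So $\mathcal A(A,A)$ is locally finite. Finitely many elements of $\mathcal N(A,A)$ generate a nilpotent algebra, since a composition is a linear function of the tensor product of its factors.

Membership in $\mathcal A$ or $\mathcal L$ can be tested over $\mathbf C$: one spreads out the data, specializes to a finite extension of $K$, and takes the trace. We use the following facts about smooth projective varieties.

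(a) The ideal $\mathcal A$ contains the cycles on $Z\times Z'$ whose projection to one factor has dimension at most 1. It also contains the divisors, since these come from the Albanese varieties modulo pull-backs from the two factors.

(b) For a surface $T$, the motive $h(T)$ is the sum of $h^2(T)$ and a motive of abelian type [30]. If $p_g(T)=0$ and $T$ is not of general type, then $h(T)$ is a direct factor of a sum of twisted motives of curves [5], [6].

(c) A birational morphism of surfaces or threefolds induces an isomorphism modulo $\mathcal A$, by the blow-up formula.

(d) If a complex threefold $F$ has a rationally connected fibration over a base of dimension at most 1, then $h(F)\equiv0$, see [15]. If $F\dashrightarrow T$ is a fibration in rational curves over a surface, then
$$h(F)\cong h(T)\oplus h(T)(-1)\quad\text{modulo }\mathcal A,$$
where the first factor is embedded by pull-back. This follows from (c) and [31], since $F$ is birational to a standard conic bundle over a model of $T$, see [33].

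**1.3. Lemma.** *Let $R\to R'$ be a surjection of $\mathbf Q$-algebras with anti-involution $x\mapsto{}^tx$, whose kernel is locally finite. Every finite family of orthogonal idempotents $\bar p_\lambda\in R'$ with ${}^t\bar p_\lambda=\bar p_{\lambda^*}$ lifts to a family of the same kind.*

*Proof.* We may assume that $R'$ is spanned by the $\bar p_\lambda$, and that $R$ is generated by finitely many lifts and their transposes. Then $R$ is finite-dimensional, and $R'$ is a direct factor of $R/\mathrm{rad}\,R$ stable under the involution.

Lift the $\bar p_\lambda$ from this factor to orthogonal idempotents $p_\lambda$. Adjoin a unit and the complementary idempotent, so that $\sum p_\lambda=1$. The element $w=\sum{}^tp_{\lambda^*}\,p_\lambda$ is symmetric and unipotent, and $wp_\lambda={}^tp_{\lambda^*}w$. The idempotents $w^{1/2}p_\lambda w^{-1/2}$ have the required properties. ∎

**1.4. Regular morphisms.** A morphism $g:A\to A'$ over $K$ is *regular* if $g\gamma g\equiv g$ for some $\gamma:A'\to A$. It is *homologically regular* if $g\gamma g\sim g$ for some $\gamma$. Both conditions are linear in $\gamma$, so they can be tested over $\mathbf C$ as in (1.2).

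If $\gamma_1$ and $\gamma_2$ satisfy the two conditions respectively, then $\gamma=\gamma_1+\gamma_2-\gamma_1g\gamma_2$ satisfies both, because
$$g-g\gamma g=(1-g\gamma_1)\,g\,(1-\gamma_2g).\tag{1.4.1}$$

Call a motive *standard* if it is a direct factor of a sum of twisted motives of varieties satisfying the Lefschetz standard conjecture over $\mathbf C$. This conjecture holds for surfaces and for products of curves [25]. It holds for threefolds with $\kappa<3$ by a theorem of Tankeev [35].

(1.4.2) *A morphism between standard motives is homologically regular. So is a morphism between sums of twisted motives of varieties whose entries are cycles of dimension at most $1$.*

In the first case the homological motives in question form a semisimple category [25]. In the second case choose $\gamma$ as a morphism of polarizable Hodge structures. Its entries are Hodge classes of codimension at most 1, and are therefore algebraic.

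**1.5. The intersection form at a point.** Let $U\subset S$ be open, and let $s$ be a generic point of $S\setminus U$. We work in the direct limit of the categories $\mathcal M(U')$ over the open sets $U'\supset U\cup\{s\}$. By spreading out, this limit contains $\mathcal M(k(s))$ as a full subcategory. We say that the objects of $\mathcal M(k(s))$ are *supported at $s$*.

Let $\mathcal I$ be the ideal of morphisms which factor through objects supported at $s$. The localization sequence shows that restriction to $U$ is full, with kernel $\mathcal I$.

Put $M=h(X/S)$ and $n_s=n-\dim\overline{\{s\}}$. Let $F_i$ be resolutions of the irreducible components of $X_s$, of dimensions $d_i$. The Gysin morphisms give
$$u:A:=\bigoplus_ih(F_i)(d_i-n_s)\to M,\qquad \beta:={}^tu\,u:A\to A^\vee(-n_s).$$
Every morphism to $M$ from an object supported at $s$ factors through $u$, since a proper surjection is surjective on Chow groups. Dually, every morphism from $M$ to such an object factors through ${}^tu$. Moreover:

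(1.5.1) *The entry $\beta_{ij}$ is a cycle of dimension $d_i+d_j-n_s$ on $F_i\times F_j$.*

Choose functions near $s$ which give a transcendence basis of $k(s)$, and take the generic fiber of the resulting map to affine space. This replaces $k$ by a larger field, $s$ by a closed point, and $n$ by $n_s$. It changes neither $\beta$ nor the generic fiber of $f$. We call it *slicing*.

Let $t$ be the complex point defined by $k(s)\subset\mathbf C$, and put $V_s=H(A)/\mathrm{Ker}\,\beta$. Then
$$V_s^{\,n_s+i}=(E^i_{\overline{\{s\}}})_t.\tag{1.5.2}$$
Indeed, on a slice the right-hand side is the image of the intersection form $H_{n_s-i}(X_t)(-n_s)\to H^{n_s+i}(X_t)$, by (0.1) and the support conditions for intersection complexes; see also [12]. This image is pure. Hence it is unchanged on composing on both sides with the maps induced by $\coprod F_i\to X_s$, by [14], 8.2.5.

So $V_s$ is a graded Hodge structure with a nondegenerate pairing. It is functorial for relative correspondences, compatibly with (1.5.2), and transposes act as adjoints.

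Let $\mathcal J$ be the ideal of morphisms $a$ such that $yaz\equiv0$ whenever the source of $z$ and the target of $y$ are supported at $s$. It is stable under transposition, and:

(1.5.3) *The algebra $(\mathcal I\cap\mathcal J)(M,M)$ is locally finite.*

To see this, write finitely many of its elements as $a_j=uy_j$. A word of odd length in the $a_j$ has the form $ury_l$, where $r$ lies in the unital algebra generated by the elements $y_ia_ju\in\mathcal L(A,A)$. Now apply (1.2.1).

We say that $f$ is *split at $s$* if there is a symmetric idempotent $e\in\mathcal I(M,M)$ acting as the identity on $V_s$. A morphism $z:A'\to M$, with $A'$ supported at $s$, is *good* if $H(A')\to V_s$ is surjective and ${}^tz\,z$ is both regular and homologically regular.

**1.6. Lemma.** *The morphism $f$ is split at $s$ if and only if a good morphism exists. In particular, splitting can be tested on a slice.*

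*Proof.* If $e$ is given, the inclusion of its image is good.

Conversely, let $z$ be good, and put $g={}^tz\,z$. By (1.4.1) and symmetrization, there is a symmetric $\gamma$ with $g\gamma g\equiv g$ and $g\gamma g\sim g$. Put $a=z\gamma\,{}^tz$. Then ${}^tz(1-a)z\sim0$, so $a$ acts as the identity on $V_s$. Moreover
$$a^2-a^3=z\gamma(g-g\gamma g)\gamma\,{}^tz\in\mathcal I\cap\mathcal J.$$
By (1.5.3), $a$ generates a finite-dimensional subalgebra of $\mathcal I(M,M)$. Apply Lemma (1.3) to its action on $V_s$. ∎

**1.7. Tame motives.** A relative motive is *tame at $s$* if its identity belongs to $\mathcal I+\mathcal J$. This property passes to sums, twists and direct factors.

For $M=h(X/S)$, tameness means that $1-u\gamma\,{}^tu\in\mathcal J$ for some $\gamma$, that is, that $\beta$ is regular. So it can be tested over $\mathbf C$, and on an étale neighborhood of $s$. If $f$ factors through a finite morphism $S'\to S$, it can be tested at the points of $S'$ over $s$. We need three further remarks.

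(a) *If $X'$ is smooth and projective over $S$ with $\dim X'-\dim\overline{\{s\}}\le3$, then $h(X'/S)$ is tame at $s$.*

We may assume $X'$ irreducible. If it maps into $\overline{\{s\}}$, its identity lies in $\mathcal I$. Otherwise $\dim X'_s\le \dim X'-\dim\overline{\{s\}}-1$, and its intersection form lies in $\mathcal A$ by (1.5.1).

(b) *Let $s$ be closed, and let $X'\dashrightarrow X$ be a dominant rational map of smooth fourfolds proper over $S$. If $h(X'/S)$ is tame at $s$, so is $h(X/S)$.*

Resolve the map by a birational morphism $p:X''\to X'$. Then $1-p^*p_*$ is degenerate, so $h(X''/S)$ is tame by (a). It contains $h(X/S)$ as a direct factor.

(c) *Let $n_s=4$ and $\dim X_s\le3$. Assume that each three-dimensional $F_i$ either satisfies $h(F_i)\equiv0$ or is fibered in rational curves over a surface $T_i$. Then a morphism $A\to A^\vee(-4)$ is regular if the induced endomorphism of $\bigoplus h(T_i)(-1)$ is regular.*

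Indeed, under (1.2)(d) all the other entries lie in $\mathcal A$: they either involve a motive congruent to zero or are cycles of dimension at most 1.

**1.8. Proposition.** *With the notation of $(1.5)$, let $U\ne\emptyset$, and let $(\pi_\lambda)$ be a self-dual relative Chow-Künneth decomposition over $U$. Assume that $f$ is split at $s$, and that one of the following holds:*

(i) *$\beta\in\mathcal A$;*

(ii) *$n_s=4$, and $\pi_\lambda$ is degenerate for every $\lambda\ne(0,S)$.*

*Then $(\pi_\lambda)$ extends to a self-dual decomposition over an open set containing $U\cup\{s\}$.*

*Proof.* Each $\pi_\lambda$ with $\lambda\neq(0,S)$ is the restriction of an element of $\mathcal J$. In case (i) this holds because $1_M\in\mathcal J$. In case (ii), $\pi_\lambda$ factors through the restriction of a motive which is tame by (1.7)(a). We extend the two morphisms, and insert between them the $\mathcal J$-component of the identity of that motive.

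Let $e$ be a splitting idempotent. On $(1-e)\mathcal J(M,M)(1-e)$, restriction to $U$ has locally finite kernel by (1.5.3). Lemma (1.3) gives a self-dual orthogonal family of lifts $\widetilde\pi_\lambda$, $\lambda\ne(0,S)$, in this algebra. Put
$$\widetilde\pi_{0,S}=1-e-\sum_{\lambda\ne(0,S)}\widetilde\pi_\lambda.$$
All these projectors act as zero on $V_s$.

It remains to decompose $N=(M,e)$, whose cohomology is $V_s$. Since $e=e^2$ factors through $\beta$, the motive $N$ is of abelian type in case (i). In case (ii), (1.5.1) and (1.2)(b) show that $N$ is a direct factor of $h^2(T)(-1)\oplus Q$, where $T$ is a disjoint union of surfaces and $Q$ is of abelian type.

In both cases the projections of $V_s$ to the $V_s^{n_s+i}$ with $i\neq0$ are induced by elements of $\mathcal A(N,N)$. Lift them by (1.2.1) and Lemma (1.3), and assign the remainder of $e$ to $i=0$.

All these relations hold over some $U'$. After shrinking $U'$, the only support in (0.1) which can meet $U'$ without meeting $U$ is $\overline{\{s\}}$. An endomorphism of $\bigoplus_Z\mathrm{IC}_Z(E^i_Z)$ preserves each summand, and is determined by its action at the generic points of the $Z$. So the projectors act as required. ∎

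**1.9. Degenerations and moduli.** Let $X\dashrightarrow B$ be a dominant rational map of complex varieties. Let $F$ be a prime divisor, on some smooth model of $X$, which does not dominate $B$.

Its valuation restricts to a divisorial valuation of $\mathbf C(B)$, by Abhyankar's inequality and [27], 2.45. So $F$ dominates a divisor $D$ on a model of $B$. Restrict the family to a general curve transversal to $D$ at a general point $d$. The components of the fiber $F_d$ then become components of the central fiber of a one-parameter degeneration.

The plurigenera of such components are bounded by those of the general fiber [34]. The easy addition inequality therefore gives:

(1.9.1) *If the generic fiber of $X\dashrightarrow B$ is not of general type, then $F$ is not of general type.*

Suppose now that the geometric generic fiber has dimension $m\le2$, and is birational to an elliptic curve, an abelian surface or a K3 surface. Choose a polarization of its minimal model. Let $P^o$ be the corresponding coarse moduli space, allowing rational double points in the K3 case [19]. Let $P$ be its Baily-Borel compactification. For $m=1$ this is the $j$-line $\mathbf P^1$.

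We get a period map $\mu:B\dashrightarrow P$, and use the same letter for its composition with $X\dashrightarrow B$. As $P$ is defined over $\mathbf Q$, the map $\mu$ is defined over $k$ if the fibration and the polarization are. For $c\in P^o(\mathbf C)$, let $G_c$ be the smooth minimal variety with modulus $c$.

(1.9.2) *For general $d\in D$, each component of $F_d$ is uniruled, or else $\mu(d)\in P^o$ and the component is dominated by $G_{\mu(d)}$.*

Indeed, after a finite base change the degeneration has a semistable model with trivial canonical bundle. For $m=2$ this is the theorem of Kulikov and Persson-Pinkham [32]. Either its central fiber is smooth and isomorphic to $G_{\mu(d)}$, or all its components are ruled. Divisors which are exceptional over this model are ruled.

Finally, recall that a variety of dimension at most 3 with $\kappa=-\infty$ is uniruled. For $\kappa=0$ we have:

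(1.9.3) *Over an algebraically closed field of characteristic zero, a threefold with $\kappa=0$ is dominated by an abelian threefold, or by the product of an elliptic curve and a K3 surface, or by a threefold with $\kappa=0$, $p_g=1$ and $q=h^{2,0}=0$.*

By abundance, the index one cover of a minimal model has canonical singularities and trivial canonical divisor. It satisfies $h^1(\mathcal O)=h^2(\mathcal O)$ by duality. If these numbers are nonzero, its Albanese map becomes a product after an étale cover ([21], Th. 8.3). This gives the first two cases.

## 2. Proof of main theorems

**2.1. Lemma.** *Let $T$ be a disjoint union of smooth projective surfaces with a morphism $T\to B$. Assume that the images of the components all have the same dimension $r\in\{1,2\}$. Then every element of $\mathrm{End}(h(T/B))$ is regular as an endomorphism of $h(T)$.*

*Proof.* Restrict to the generic points $\eta$ of the image of $T$. For $r=2$ we get a surjection onto $\prod_\eta\mathrm{End}(h(T_\eta))$. For $r=1$ we get a surjection onto $\prod_\eta\mathrm{End}(\mathrm{Pic}^0\,T_\eta)_{\mathbf Q}$. Both algebras are semisimple, so $g\gamma g=g$ is always solvable in them.

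In both cases the kernel is generated by cycles whose projection to one factor of $T\times T$ has dimension at most 1. These lie in $\mathcal A$. ∎

**2.2. Lemma.** *Let $F$ be a smooth projective threefold, and $\phi:F\to C$ a surjection onto a curve. Assume that all holomorphic $2$-forms on $F$ vanish on the general fiber. Then there are a smooth projective surface $T$ dominating $C$ and a morphism $x:h(T/C)\to h(F/C)$ whose image in cohomology contains $H^{2,0}(F)$.*

*Proof* (compare [29], Th. 2). Let $\iota:T\to F$ be a smooth hyperplane section. On the generic fiber there is a divisorial correspondence $x$ such that $x\iota^*$ is the identity on $H^1$, see [30]. Extend it by closure.

Let $C^o\subset C$ be a small affine open set, and put $F^o=\phi^{-1}(C^o)$. The class of a holomorphic 2-form $\sigma$ lies in
$$H^1(C^o,R^1\phi_*\mathbf C)\subset H^2(F^o,\mathbf C),$$
where $x\iota^*$ acts as the identity. As $H^{2,0}(F)$ injects into $H^2(F^o,\mathbf C)$, we get $\sigma=x\iota^*\sigma$. ∎

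**2.3. Lemma.** *Let $F$ be a smooth projective complex threefold, with a fibration $F\dashrightarrow D$ of relative dimension $m$ and a map $\mu:D\dashrightarrow P$ satisfying $(1.9.2)$. Assume that the image of $\mu$ is a curve. Then the components of a very general fiber of $F\dashrightarrow\mu(D)$ are not of general type, and all holomorphic $2$-forms on $F$ vanish on them.*

*Proof.* Let $\Phi$ be such a component, lying over $c$. We may assume that it is not uniruled.

If $m=2$, it is dominated by $G_c$. If $m=1$, it is fibered by elliptic curves isogenous to $G_c$. This fibration is isotrivial, so $\Phi$ is dominated by $C\times G_c$ for some curve $C$. The first assertion follows.

Let $\omega_c$ be a nonzero holomorphic $m$-form on $G_c$. Suppose that a 2-form $\sigma$ on $F$ does not vanish on $\Phi$. Its pull-back is then a nonzero multiple of $\omega_c$, or has the form $\theta\wedge\omega_c$ with $\theta$ a nonzero 1-form on $C$.

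The periods of this pull-back are rational combinations of the periods of $\sigma$. So the ratios of the periods of $\omega_c$ lie in a fixed countable field. This leaves only countably many possibilities for $c$. ∎

**2.4. Lemma.** *If $n=4$, $\dim S>0$ and $s$ is closed, then the hermitian form $\langle\xi,\bar\xi\rangle$ on $V_s^{3,1}$ is definite.*

*Proof.* This is a case of the Hodge-Riemann relations of [12]. Here is a direct argument. By nondegeneracy it suffices to prove semidefiniteness, and for this we may blow up $X$.

So assume that the divisor of a function on $S$ vanishing at $s$ pulls back to a divisor $\sum a_iF_i+R$ with simple normal crossings. Here the $F_i$ are the components over $s$, $a_i>0$, and $R$ is effective. Let $\xi$ be represented by 2-forms $a_i\tau_i$ on the $F_i$, and write $|\tau|^2=\tau\wedge\bar\tau$. Since the divisor is principal,
$$\langle\xi,\bar\xi\rangle=-\sum_{i<j}a_ia_j\int_{F_i\cap F_j}|\tau_i-\tau_j|^2-\sum_ia_i\int_{F_i\cdot R}|\tau_i|^2\le0.\qquad∎$$

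**2.5. Proposition.** *Assume $n=4$ and $\dim S>0$. Let $X\dashrightarrow B$ be a fibration over $S$ in elliptic curves, abelian surfaces or K3 surfaces as in $(1.9)$. Assume that $\mu$ is a morphism on $X$, and let $W$ be the image of $X$ in $P\times S$. Then $h(X/W)$ is tame at every closed point $w\in W$.*

*Proof.* We work over $\mathbf C$, and take $B$ smooth and projective over $W$. Let $c\in P$ be the image of $w$. By (1.7)(b) we may replace $X$ by any smooth model of its base change under an alteration $B'\to B$.

*Case $c\notin P^o$.* By semistable reduction in relative dimension at most 3 [20], we can choose $B'$ and a model $X'$ which are both smooth, with $X'\to B'$ flat. Each three-dimensional component $F_i$ of $X'_w$ then dominates a divisor $D_i\subset B'_w$. By (1.9.2), the general fibers of $F_i\to D_i$ have uniruled components.

Let $F_i\dashrightarrow T_i$ be the relative maximal rationally connected fibration, with $T_i$ smooth and projective over $D_i$. If $\dim T_i=1$, then $h(F_i)\equiv0$. For the other indices, the graphs define a morphism
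$$x:\bigoplus h(T_i/B')(-1)\to h(X'/B').$$
All the $D_i$ have dimension $3-m$, so ${}^tx\,x$ is regular by Lemma (2.1). Now apply (1.7)(c).

*Case $c\in P^o$.* There is a quasi-finite dominant map $(P',c')\to(P^o,c)$ which is the period map of a smooth proper family $\mathcal G\to P'$. For abelian varieties one adds a level structure. For K3 surfaces one takes an étale chart of the stack of quasi-polarized K3 surfaces [19], and $\mathcal G$ is then an algebraic space.

Replace $P^o$ by an étale neighborhood of $c$, and $W$ by the induced neighborhood of $w$. We may then assume that $P'\to P^o$ is finite and surjective, and that $c'$ is the only point over $c$. Choose a smooth alteration $B'$ whose period map lifts to $P'$. By the Torelli theorem, after enlarging $B'$ we can take
$$X'=B'\times_{P'}\mathcal G.$$

The reduced fiber of $X'$ over $w$ is $(B'_w)_{\rm red}\times G_c$. Since $X'\to B'$ is smooth, the intersection form of this fiber is $\beta'\otimes1_{G_c}$, where $\beta'$ is the form of $B'\to W$ at $w$.

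If $m=1$, then $\dim B'=3$, and $\beta'\in\mathcal A$ by (1.5.1). As $G_c$ is a curve, $\beta'\otimes1\in\mathcal A$.

If $m=2$, then the entries of $\beta'$ are zero-cycles. By (1.4.2) there is $\gamma$ such that $\beta'-\beta'\gamma\beta'$ is homologically trivial, hence algebraically trivial. It lies in $\mathcal N$ by the nilpotence theorem of Voevodsky and Voisin [37]. So does its tensor product with $1_{G_c}$. Thus $\beta'\otimes1$ is regular. ∎

**2.6. Proof of Theorem 2.** By Lemma (1.6) we must find a good morphism. On any smooth model of $X$, the resolutions of the components of the fiber over $s$ have standard motives, by (1.9.1) and (1.4). So $\beta$ is homologically regular, and $u$ is good whenever $M$ is tame at $s$.

If the generic fiber is uniruled, then $X$ is dominated by $\mathbf P^1\times X_1$, where $X_1$ is a threefold over $S$. So $M$ is tame by (1.7)(a) and (b).

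Otherwise let $X\dashrightarrow B$ be the relative Iitaka fibration over $S$. Its generic fiber $G$ has $\kappa=0$ and dimension $m\in\{1,2,3\}$.

- If $m=2$ and $p_g(G)=0$, pass to a model mapping to $B$. Its identity is degenerate by (1.2)(b) and (1.1.1), so $M$ is tame.
- If $m=3$, then $M$ is tame by Proposition (2.7) below.

In the remaining cases we have the period map $\mu$. Let $W$ be the closure of the image of $X$ in $P\times S$. Then
$$\dim W_s\le1,\tag{2.6.1}$$
because $P=\mathbf P^1$ if $m=1$, and $\dim W\le\dim B=2$ if $m=2$.

*Step 1. If $\mu$ is a morphism on $X$, there is a good morphism with standard source.*

Each three-dimensional $F_i$ maps to a point or onto a curve of $W_s$. Let $w$ run over the finitely many points obtained in this way. At each $w$ the intersection form of $X\to W$ is regular by Proposition (2.5), and homologically regular as above. Lemma (1.6) gives splitting idempotents $e_w\in\mathrm{End}(h(X/W))$.

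Their supports are disjoint, so $e=\sum e_w$ is a symmetric idempotent. Viewed over $S$, its image $N$ is a standard motive supported at $s$. Let $\nu:N\to M$ be the inclusion.

Suppose that $F_i$ maps to $w$, and let $\sigma\in H^{2,0}(F_i)$. The class $\xi=(1-e_w)\sigma\in V_s^{3,1}$ satisfies $\langle\xi,\bar\xi\rangle=0$, since this number can be computed in $V_w$. So $\xi=0$ by Lemma (2.4), and the class of $\sigma$ lies in the image of $\nu$.

If $F_i$ maps onto a curve, then Lemmas (2.3) and (2.2) apply to it. Summing over these components, we obtain
$$x:h(T/W)(-1)\to h(X/W),$$
where each component of $T$ maps onto a curve. The image of $x$ contains the classes of all 2-forms on these $F_i$. Hence the images of $\nu$ and $(1-e)x$ together span a Hodge substructure containing $V_s^{3,1}$.

The rest of $V_s$ is spanned by a morphism $y:Q\to M$ with $Q$ of abelian type. Indeed:

- The Hodge classes in $V_s^4$ come from divisors on the three-dimensional $F_i$ and from the two-dimensional $F_i$.
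- The spaces $V_s^2$ and $V_s^3$ come from $h^0$ and $h^1$ of the three-dimensional $F_i$.
- The spaces $V_s^5$ and $V_s^6$ are obtained from these by relative hard Lefschetz [3].
- The other degrees vanish.

So $z=(\nu,(1-e)x,y)$ is surjective onto $V_s$, and its source is standard. We have
$${}^tz\,z\equiv 1_N\oplus{}^tx(1-e)x\oplus0.$$
The middle term is a relative correspondence over $W$, and is regular by Lemma (2.1). Thus $z$ is good.

*Step 2. The general case.*

Apply Hironaka's Main Theorem II [18] to the base ideal of $\mu$ and its weak transforms. We get $\rho:X'\to X$ on which $\mu$ is a morphism. Here $\rho$ is a sequence of blow-ups, and each center $\Sigma$ is smooth, irreducible, and contained in the indeterminacy locus at that stage.

We claim that the identity of $h(\Sigma/S)$ belongs to $\mathcal J$. This is clear if $\dim\Sigma_s\le1$. Otherwise $\Sigma$ is a surface over $s$, and we may argue over $\mathbf C$.

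The map $\mu$ is not defined at the generic point of $\Sigma$, whose local ring in the fourfold is regular of dimension 2. Resolve it there by blowing up closed points. One of the exceptional curves is not contracted. It gives a divisor $F$ over $s$, birational to $\Sigma'\times\mathbf P^1$ with $\Sigma'$ generically finite over $\Sigma$, such that $\mu$ is nonconstant along $\mathbf P^1$.

By (2.6.1), $\mu(F)$ is a curve. The general fibers of $F\dashrightarrow\mu(F)$ dominate $\Sigma$. Lemma (2.3) now shows that $\Sigma$ is not of general type and that $p_g(\Sigma)=0$. The claim follows from (1.2)(b).

The blow-up formula gives $1-\rho^*\rho_*\in\mathcal J$. Let $z'$ be the morphism given by Step 1 for $X'$, and put $z=\rho_*z'$. It is surjective onto $V_s$, since $\rho_*\rho^*=1$. Its source is standard, and ${}^tz\,z\equiv{}^tz'z'$. So $z$ is good. ∎

It remains to treat the case $m=3$.

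**2.7. Proposition.** *Assume that $n=4$, that $S$ is a curve, and that the geometric generic fiber has Kodaira dimension $0$. Then $M$ is tame at every closed point $s$.*

*Proof.* We work over $\mathbf C$. By (1.7) and (1.9.3), we may assume that $S$ is smooth and that the generic fiber $Y$ has one of the three types in (1.9.3).

If $Y$ is the product of an elliptic curve and a surface, apply Proposition (2.5) to the projection to that surface. The period map factors through $S$, so $W=S$.

An abelian threefold is dominated by the cube of a curve. Take a semistable model of the curve, and a toroidal resolution of its triple fiber product [23]. Every component of the special fiber is birational to a product of three curves. So $\beta\equiv0$ for this model.

Assume from now on that $p_g(Y)=1$ and $q(Y)=0$. By [23] we may assume that $X_s=\sum F_v$ is reduced with simple normal crossings.

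Let $\Gamma$ be the graph whose vertices are the $v$, and whose edges $\alpha$ are the *non-uniruled* components $\Sigma_\alpha$ of the double intersections. Orient the edges. For a subgraph $\Gamma'$ let
$$\delta_{\Gamma'}:\bigoplus_{v\in\Gamma'}h(F_v)(-1)\to\bigoplus_{\alpha\in\Gamma'}h(\Sigma_\alpha)(-1)$$
be the difference of the restriction maps, and put $\beta_{\Gamma'}=-{}^t\delta_{\Gamma'}\delta_{\Gamma'}$. We have $X_s\cdot F_v=0$, and the motives of uniruled surfaces are congruent to zero. Hence $\beta\equiv\beta_\Gamma$.

Call $v$ a *removable leaf* of $\Gamma'$ if it has exactly one edge $\alpha$ in $\Gamma'$, and there is a rational retraction $F_v\dashrightarrow\Sigma_\alpha$. The restriction $r:h(F_v)\to h(\Sigma_\alpha)$ then has a right inverse modulo $\mathcal A$.

Let $\Gamma''$ be obtained by removing $v$ and $\alpha$. A column operation transforms $\delta_{\Gamma'}$ into $\delta_{\Gamma''}\oplus(\pm r)$ modulo $\mathcal A$. The morphism ${}^tr\,r$ is regular, being a split surjection followed by a split injection modulo $\mathcal A$. So $\beta_{\Gamma'}$ is regular if $\beta_{\Gamma''}$ is. The same holds for the removal of an isolated vertex.

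*Step 1. Passage to a minimal model.*

Run a $K_X$-minimal model program over $S$. Flips exist [4], and they terminate for terminal fourfolds ([22], 5-1-15). This is also a $(K_X+X_s)$-program. So each model $X'$ is $\mathbf Q$-factorial and terminal, hence smooth in codimension 2, and $(X',X'_s)$ is dlt.

The strata of $X'_s$ are normal, are the log canonical centers, and satisfy adjunction ([26], 4.16 and 4.19). Define a graph for $X'$ as above. We follow it through the program, as is done for dual complexes in [13].

Let $\varphi$ be the extremal contraction of $X'$. Discrepancies increase strictly over the image of its exceptional locus ([27], 3.38), so no new stratum appears.

Let $\Sigma$ be a non-uniruled double surface. By adjunction, $-(K_\Sigma+\Delta_\Sigma)$ is $\varphi$-ample for some effective $\Delta_\Sigma$. If $\varphi|_\Sigma$ had positive-dimensional general fibers, $\Sigma$ would be uniruled. So $\varphi|_\Sigma$ is generically finite.

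Consequently $\Sigma$ is not contained in a flipping locus, which has dimension at most 2 and is covered by contracted curves. Nor is it contained in a contracted horizontal divisor, since the image of that divisor has fiber of dimension at most 1 over $s$.

Suppose that $\varphi$ contracts a component $F'_v$ containing $\Sigma$. Then $\varphi(F'_v)$ is a surface. Over its generic point both fourfolds are smooth, and $\varphi$ is the blow-up of this surface. For a general contracted curve $\ell$ we have $F'_v\cdot\ell=-1$, hence
$$(X'_s-F'_v)\cdot\ell=1.$$
So $\Sigma$ is the only edge at $v$, and it maps birationally to $\varphi(F'_v)$. Thus $v$ is a removable leaf.

Each step therefore preserves the graph, or removes an isolated vertex or a removable leaf. Let $\bar X$ be the final model, and $\bar\Gamma\subset\Gamma$ its graph. It suffices to show that $\beta_{\bar\Gamma}$ is regular.

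By abundance and $p_g(Y)=1$, the generic fiber of $\bar X$ has trivial canonical divisor. So $K_{\bar X}$ is equivalent to a vertical nef divisor, which near $\bar X_s$ is a multiple of $\bar X_s$. Hence there is a rational 4-form $\omega$ with divisor $-\bar X_s$ near $\bar X_s$.

Let $\omega_v$ and $\omega_\alpha$ be its residues on $\bar F_v$ and $\bar\Sigma_\alpha$. The divisor of $\omega_v$ is minus the sum of the double surfaces in $\bar F_v$. The divisor of $\omega_\alpha$ is $-\Delta_\alpha$, where $\Delta_\alpha$ is effective and contains the intersections of $\bar\Sigma_\alpha$ with all other double surfaces. For $\alpha\in\bar\Gamma$ we have $\Delta_\alpha=0$, since $\bar\Sigma_\alpha$ is not uniruled.

*Step 2. The graph $\bar\Gamma$ has no cycles.*

Suppose that $\alpha$ lies on a cycle. As $\Delta_\alpha=0$, the surface $\bar\Sigma_\alpha$ is a connected component of the double locus. Separate the two branches of $\bar X_s$ along it. The result is still connected, and gluing copies of it end to end gives a connected infinite cyclic cover of $\bar X_s$. So $H^1(\bar X_s,\mathbf Q)\ne0$.

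On the other hand, $\bar X$ is normal and $\bar X_s$ is reduced. So the fundamental group of a nearby fiber surjects onto that of a tubular neighborhood of $\bar X_s$, which retracts onto $\bar X_s$. The nearby fiber is normal, and its resolution has $q=0$. This is a contradiction.

*Step 3. Computation of $\beta_{\bar\Gamma}$.*

Only the nonisolated vertices with $h(F_v)\not\equiv0$ contribute. Let $v$ be one of them. Since $-K_{\bar F_v}$ is effective and nonzero, $F_v$ is uniruled. By (1.2)(d), its maximal rationally connected fibration $F_v\dashrightarrow T_v$ has a non-uniruled surface as base.

A divisor on a model of $F_v$ dominates $T_v$ if and only if it is not uniruled. Moreover $\bar F_v$ is klt, so the divisors exceptional over it are uniruled: they are contracted by a minimal model program over $\bar F_v$.

Hence, on a model mapping to $T_v$, the horizontal part of the divisor of $\omega_v$ is minus the sum of the edges at $v$. Its degree on the general fiber $\mathbf P^1$ is $-2$. So these edges have total degree 2 over $T_v$.

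Suppose that there is a single edge $\alpha$, of degree 2. By the residue theorem, $\omega_\alpha$ has trace zero on $T_v$. Since $\Delta_\alpha=0$, every pluricanonical form on $\Sigma_\alpha$ is a constant multiple of a power of $\omega_\alpha$. It follows that $T_v$ is not of general type and that $p_g(T_v)=0$. Then $h(F_v)\equiv0$ by (1.2)(b) and (d), contrary to our assumption.

So each contributing vertex has exactly two edges, both birational to $T_v$. By Step 2 these vertices form disjoint paths. Along each path we can identify all the $T_v$ and the adjacent $\Sigma_\alpha$ birationally with one surface $T$.

On the corresponding copies of $h(T)(-1)$, the morphism $\beta_{\bar\Gamma}$ is congruent to an integer matrix tensored with the identity. This is regular, and (1.7)(c) finishes the proof. ∎

We next treat the generic fiber. The cohomological form of the following statement follows from Tankeev's theorem [35]. The types (I) and (II) below are close to the conditions of [29], Th. 2. See also [8] for the geometry of 2-forms on threefolds.

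**2.8. Proposition.** *Let $Y$ be a smooth projective variety of dimension $d\le3$, not of general type, over a finitely generated field $K\subset\mathbf C$. Then $Y$ has a self-dual Chow-Künneth decomposition whose projectors in degrees other than $d$ are degenerate.*

*Proof.* Replacing $K$ by the field of constants, we may assume $Y$ geometrically connected. The Künneth projectors of degrees $0,1,2d-1,2d$, other than the middle one, are induced by degenerate elements of $\mathcal A$, see [30]. For $d\le2$ we conclude by Lemma (1.3).

Let $d=3$. We claim that, after blowing up, one of the following holds.

(0) $H^{2,0}(Y)$ lies in the image of a motive of abelian type.

(I) There is a surjection $\phi:Y\to T$ onto a smooth surface, such that $H^{2,0}(Y)$ lies in the sum of $\phi^*H^2(T)$ and the image of a motive of abelian type.

(II) There is a surjection onto a curve, on whose general fiber all 2-forms vanish.

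If $Y$ is uniruled, the maximal rationally connected fibration gives (0) or (I).

If $\kappa(Y)\in\{1,2\}$, let $Y\to B$ be the Iitaka fibration. If its fibers have $p_g=0$, we get (II). If they have $p_g=1$ and $\mu$ is nonconstant, we get (II) from Lemma (2.3). If $\mu$ is constant, then $Y\times_BB'$ is birational to a product $B'\times G$ for some alteration $B'$. For $G$ elliptic, taking traces of forms gives (I) with $T=B$, since $h^1(B')\otimes h^1(G)$ is of abelian type. For $G$ an abelian surface we get (0).

By this and (1.9.3), the only remaining case is that $h^{2,0}(Y)\ne0$ and $Y$ is geometrically dominated by $C\times G$, with $C$ a curve and $G$ a K3 surface. Then $H^0(Y,\Omega^2)$ is spanned by one form $\sigma$, defined over $K$. The leaves of its kernel are the images of the curves $C\times\{\mathrm{pt}\}$.

The first integrals of this foliation define a fibration $Y\dashrightarrow T$ over $K$. Being closed, $\sigma$ descends to a 2-form on $T$. This form is holomorphic, as one sees by restricting to a multisection. So (I) holds, and the claim is proved.

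Let $L$ be an ample class. Define $x_0:h(T)\to h(Y)$ to be $0$ (with $T$ empty), $\phi^*$, or the morphism of Lemma (2.2), respectively. Then ${}^tx_0Lx_0$ is regular: it is a scalar in case (I), and Lemma (2.1) applies in case (II).

Restrict $x_0$ to $h^2(T)$, and add a motive $Q$ of abelian type with cohomology in degree 2, which includes the divisor classes. We obtain
$$x:h^2(T)\oplus Q\to h(Y),$$
surjective on $H^2$, such that $g={}^txLx$ is regular and homologically regular. Choose $\gamma$ as in (1.4.1), and put $p=x\gamma\,{}^txL$.

By hard Lefschetz, ${}^txL$ is injective on $H^2(Y)$. So $p$ induces the Künneth projector of degree 2. It is degenerate, since $L$ factors through a hyperplane section. Moreover
$$p^3\equiv p^2,\qquad{}^tp\,p\equiv0,\qquad p\,{}^tp\equiv0.\tag{2.8.1}$$
The first relation holds as in (1.6). The other two hold by (1.2)(a), because on $T\times T$ the cycle ${}^tx\,x$ is a divisor and ${}^txL^2x$ is a 1-cycle. By (1.2)(c), all these properties persist when $p$ is pushed forward to the original variety.

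By (2.8.1) and (1.2.1), the algebra generated by $p$, by the elements chosen in degrees $0$ and $1$, and by their transposes is finite-dimensional. It consists of degenerate elements. Lemma (1.3) lifts the Künneth projectors of degrees other than 3 to this algebra. The middle projector is the remainder. ∎

**2.9. Proof of Theorem 1.** Proposition (2.8) gives a self-dual decomposition of the generic fiber, and it spreads out over a dense open subset of $S$. Let $U$ be maximal among the open sets carrying a self-dual decomposition with this generic restriction. By (1.1.1), all its projectors other than $\pi_{0,S}$ are degenerate.

Suppose that $U\ne S$, and let $s$ be a generic point of $S\setminus U$. Since $X$ is irreducible,
$$\dim X_s\le\min(3,\,n_s-1).$$

If $n_s\ne4$, then $2\dim X_s-n_s\le1$. By (1.5.1) and (1.4.2), $\beta$ lies in $\mathcal A$ and is homologically regular. So $u$ is good, and Proposition (1.8)(i) applies.

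If $n_s=4$, then Theorem 2 applies to a slice at $s$. So $f$ is split at $s$ by Lemma (1.6), and Proposition (1.8)(ii) applies.

In both cases the decomposition extends to a larger open set, which contradicts maximality. ∎

**2.10. Proof of Theorem 3.** Let $s\in S$ be any point, and let $t$ be the complex point defined by $k(s)\subset\mathbf C$. By hypothesis there are a sum $Q$ of twisted motives of products of curves, and a correspondence $z$ from $Q$ to $X_t$, which is surjective on Chow groups. Both are defined over a finitely generated extension $K$ of $k(s)$.

We use a standard argument, compare [36]. Every finitely generated extension $K'$ of $K$ embeds in $\mathbf C$ over $K$. By specialization and trace, $z$ is surjective on Chow groups over $K'$. Localization and induction on $\dim Z$ then show that
$$\mathrm{CH}_*(Z\times Q)\to\mathrm{CH}_*(Z\times X_{s,K})$$
is surjective for every $K$-variety $Z$.

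Taking $Z=F_{i,K}$, we see that $u$ factors through $z$. After specialization and trace, this holds over $k(s)$, with $Q$ of abelian type.

At the generic point it follows that the motive of the generic fiber is of abelian type. Its Künneth projectors are algebraic, and they lift to a self-dual decomposition by Lemma (1.3).

At any other point we have $\beta\in\mathcal A$, and $z$ is good by (1.4.2). We conclude by Proposition (1.8)(i) and noetherian induction, as in (2.9). ∎

**2.11. Proof of Corollary 1.** The fibers have dimension at most 3, since $f$ is nonconstant. The generic fiber has positive dimension, and $\kappa\le0$ in each of the three cases. So Theorem 1 applies.

The direct factor of (0.1) defined by $\pi_{i,Z}$ has perverse cohomology only in degree $i$. It is therefore isomorphic to $\mathrm{IC}_Z(E^i_Z)[-i]$. Take $M_{i,Z}=(X,\pi_{i,Z})$, viewed as an absolute motive. ∎

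**2.12. Remark.** Without the hypothesis on the generic fiber, Theorem 1 for $S$ a point would be the Chow-Künneth conjecture for all threefolds.

With fibers of dimension 4, already the case of a rational generic fiber would imply the Künneth standard conjecture for all complex threefolds. Indeed, that conjecture is birationally invariant for threefolds. Every threefold is birational to a smooth hypersurface $Y$ in a smooth projective rational fourfold $Z$.

Let $X\to\mathbf P^1$ be the blow-up of $Z\times\mathbf P^1$ along $Y\times\{0\}$. The exceptional divisor gives $x:h(Y)(-1)\to h(X/\mathbf P^1)$ with ${}^tx\,x=-1$, and $x$ induces an isomorphism onto $V_0$. If the $\pi_{i,\{0\}}$ belong to a relative Chow-Künneth decomposition, then the cycles $-{}^tx\,\pi_{i,\{0\}}\,x$ induce the Künneth projectors of $Y$.

## References

[1] Y. André and B. Kahn, Nilpotence, radicaux et structures monoïdales, Rend. Sem. Mat. Univ. Padova 108 (2002).

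[2] Y. Bae, J. Feusi, A. Iribar López and S. Molcho, Weight decomposition for toroidal abelian fibrations, arXiv:2608.14337.

[3] A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, Astérisque 100 (1982).

[4] C. Birkar, P. Cascini, C. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).

[5] S. Bloch, A. Kas and D. Lieberman, Zero cycles on surfaces with $p_g=0$, Compos. Math. 33 (1976).

[6] S. Bloch and V. Srinivas, Remarks on correspondences and algebraic cycles, Amer. J. Math. 105 (1983).

[7] J. Bouali, Motives of quadric bundles, arXiv:1310.2782.

[8] F. Campana and T. Peternell, Complex threefolds with non-trivial holomorphic 2-forms, J. Algebraic Geom. 9 (2000).

[9] M. Cavicchi, F. Déglise and J. Nagel, Motivic decompositions of families with Tate fibers: smooth and singular cases, arXiv:2007.11447.

[10] A. Corti and M. Hanamura, Motivic decomposition and intersection Chow groups, I, Duke Math. J. 103 (2000).

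[11] M. A. de Cataldo and L. Migliorini, The Chow motive of semismall resolutions, Math. Res. Lett. 11 (2004).

[12] M. A. de Cataldo and L. Migliorini, The Hodge theory of algebraic maps, Ann. Sci. École Norm. Sup. 38 (2005).

[13] T. de Fernex, J. Kollár and C. Xu, The dual complex of singularities, Adv. Stud. Pure Math. 74 (2017).

[14] P. Deligne, Théorie de Hodge III, Publ. Math. IHES 44 (1974).

[15] S. Gorchinskiy and V. Guletskii, Motives and representability of algebraic cycles on threefolds over a field, J. Algebraic Geom. 21 (2012).

[16] B. B. Gordon, M. Hanamura and J. P. Murre, Relative Chow-Künneth projectors for modular varieties, J. Reine Angew. Math. 558 (2003).

[17] I. N. Herstein, Noncommutative rings, Carus Math. Monographs 15, 1968.

[18] H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero, Ann. of Math. 79 (1964).

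[19] D. Huybrechts, Lectures on K3 surfaces, Cambridge Univ. Press, 2016.

[20] K. Karu, Semistable reduction in characteristic zero for families of surfaces and threefolds, Discrete Comput. Geom. 23 (2000).

[21] Y. Kawamata, Minimal models and the Kodaira dimension of algebraic fiber spaces, J. Reine Angew. Math. 363 (1985).

[22] Y. Kawamata, K. Matsuda and K. Matsuki, Introduction to the minimal model problem, Adv. Stud. Pure Math. 10 (1987).

[23] G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, Toroidal embeddings I, Lect. Notes in Math. 339, Springer, 1973.

[24] S.-I. Kimura, Chow groups are finite dimensional, in some sense, Math. Ann. 331 (2005).

[25] S. Kleiman, Algebraic cycles and the Weil conjectures, in Dix exposés sur la cohomologie des schémas, North-Holland, 1968.

[26] J. Kollár, Singularities of the minimal model program, Cambridge Univ. Press, 2013.

[27] J. Kollár and S. Mori, Birational geometry of algebraic varieties, Cambridge Univ. Press, 1998.

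[28] D. Maulik, J. Shen and Q. Yin, Dualizable abelian fibrations, arXiv:2602.19318.

[29] S. Müller-Stach and M. Saito, Relative Chow-Künneth decompositions for morphisms of threefolds, arXiv:0911.3639.

[30] J. P. Murre, On the motive of an algebraic surface, J. Reine Angew. Math. 409 (1990).

[31] J. Nagel and M. Saito, Relative Chow-Künneth decompositions for conic bundles and Prym varieties, Int. Math. Res. Not. (2009).

[32] U. Persson and H. Pinkham, Degeneration of surfaces with trivial canonical bundle, Ann. of Math. 113 (1981).

[33] V. G. Sarkisov, On conic bundle structures, Math. USSR Izv. 20 (1983).

[34] S. Takayama, On the invariance and the lower semi-continuity of plurigenera of algebraic varieties, J. Algebraic Geom. 16 (2007).

[35] S. G. Tankeev, On the standard conjecture of Lefschetz type for complex projective threefolds. II, Izv. Math. 75 (2011).

[36] C. Vial, Algebraic cycles and fibrations, arXiv:1203.2650.

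[37] V. Voevodsky, A nilpotence theorem for cycles algebraically equivalent to zero, Int. Math. Res. Not. (1995).

[38] J. Wildeshaus, Intermediate extension of Chow motives of Abelian type, Adv. Math. 305 (2017).
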